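\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Seneta-Heyde norming for branching random walks with $\alpha$-stable spine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Seneta-Heyde norming of Boutaud and Maillard for branching random walks whose spine is attracted to a stable law. The Lindeberg-type condition behind this result is read off from the almost sure convergence of the analogue of the derivative martingale. As a consequence, the proof needs neither a spinal decomposition nor an $L\log L$-type assumption. We also show that the power-weighted sum in the original statement does not always have a finite limit. We prove that statement whenever it does, together with a version that holds in the whole domain of attraction.
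\end{abstract}

\section{Introduction}
\subsection*{Definitions and results}

A branching random walk starts from a single particle at $0$. In each generation, every particle is replaced by finitely or countably many children, whose displacements from their parent form an independent copy of a fixed point process on $\mathbb R$. We write $|u|$ for the generation of a particle $u$ and $X_u$ for its position, and $v\le u$ means that $v$ is $u$ or one of its ancestors. Let $\FF_n$ be the $\sigma$-field of the first $n$ generations.

The process is taken to be supercritical, with $\E[\sum_{|u|=1}e^{-X_u}]=1$. Then
\[
W_n=\sum_{|u|=n}e^{-X_u}
\]
is a martingale, called the \emph{additive martingale}. The \emph{spinal random walk} $(S_n)$ is the random walk with step distribution $\PP(S_1\in\cdot)=\E[\sum_{|u|=1}e^{-X_u}\ind_{X_u\in\cdot}]$. When this walk oscillates, $W_n$ tends to $0$, and the Seneta-Heyde problem is to find the rate.

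For a centered walk with finite variance, Aïdékon and Shi \cite{AS14} proved that $\sqrt n\,W_n$ converges in probability to a multiple of the limit of the derivative martingale $\sum_{|u|=n}X_ue^{-X_u}$. He, Liu and Zhang \cite{HLZ18} adapted their second moment argument to a class of walks attracted to a spectrally positive stable law. Boutaud and Maillard found a simpler proof by truncated first moments \cite{BM19} and carried it over to general stable limits \cite{BM20}. All these proofs use a spinal decomposition and an $L\log L$-type condition. The purpose of this article is to prove the main result of \cite{BM20} without either.

\paragraph{Assumptions.}
As in \cite{BM20}, we assume that for some positive sequence $(a_n)$, $S_n/a_n$ converges in law to the stable distribution with characteristic function
\[
t\mapsto\exp\big(-\lambda|t|^\alpha e^{-i\pi\theta\alpha\sgn(t)/2}\big),
\]
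where $\alpha\in(0,2)\setminus\{1\}$, $\lambda>0$, $|\theta|\le 2/\alpha-1$ and $|\theta|<1$. Let $\mathcal X^{\rm me}_1$ be the endpoint of the meander of length $1$ of the corresponding stable process with $\lambda=1$, and put
\[
\bar\rho=1-\rho=\frac{1-\theta}{2},\qquad
\gamma=\alpha\bar\rho\in(0,1],\qquad
\kappa=\frac1{\E[(\mathcal X_1^{\rm me})^\gamma]}.
\]
Let $R$ and $\hat R$ be the renewal functions of the strictly descending and of the weakly ascending ladder heights of $(S_n)$, set to zero on $(-\infty,0)$. There are two natural substitutes for the derivative martingale:
\[
M_n=\sum_{|u|=n}R(X_u)e^{-X_u},\qquad
Z_n=\sum_{|u|=n}(X_u^+)^{\gamma}e^{-X_u}.
\]

\begin{theorem}\label{th:M}
The sequence $M_n$ converges almost surely to a finite limit $M_\infty$. This limit is almost surely positive on the survival event if
\begin{equation}\label{eq:LlogL}
\E\big[W_1\,(R\hat R)(\log_+W_1)+M_1\,\hat R(\log_+M_1)\big]<\infty.
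\end{equation}
\end{theorem}

The main result is the following. It does not assume \eqref{eq:LlogL}.

\begin{theorem}\label{th:main}
Under the above assumptions on $(S_n)$,
\begin{equation}\label{eq:mainR}
R(a_n)\,W_n\underset{n\to\infty}{\longrightarrow}\frac{\kappa}{\lambda^{\bar\rho}}M_\infty\quad\text{in probability.}
\end{equation}
Moreover, whenever $Z_n$ converges almost surely to a finite limit $Z_\infty$,
\begin{equation}\label{eq:mainZ}
a_n^{\alpha\bar\rho}\,W_n\underset{n\to\infty}{\longrightarrow}\frac{\kappa}{\lambda^{\bar\rho}}Z_\infty\quad\text{in probability.}
\end{equation}
\end{theorem}

\paragraph{Comments on the two normings.}
Equation \eqref{eq:mainZ} is Theorem~2 of \cite{BM20}. In that paper, both the existence of $Z_\infty$ and the proof of \eqref{eq:mainZ} rest on the relation
\begin{equation}\label{eq:power}
R(x)\sim c\,x^{\gamma}\quad(x\to\infty),\qquad\text{for some }c\in(0,\infty).
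\end{equation}
Given \eqref{eq:power}, we have $Z_n\to M_\infty/c$ almost surely, because the lowest position tends to $+\infty$ (see \eqref{eq:min}). Then \eqref{eq:mainR} and \eqref{eq:mainZ} are the same statement. If also $\hat R(x)=O(x^{\alpha\rho})$, as is used in \cite{BM20}, then the bound $M_1\le C(W_1+Z_1)$ shows that \eqref{eq:LlogL} follows from the moment condition of that paper,
\begin{equation}\label{eq:BM}
\E\big[W_1(\log_+W_1)^\alpha+Z_1(\log_+Z_1)^{\alpha\rho}\big]<\infty.
\end{equation}
In general, however, $R$ is only regularly varying, and $Z_n$ may diverge even under \eqref{eq:BM}. The existence of $Z_\infty$, which \eqref{eq:mainZ} presupposes, must therefore be assumed. Theorem~\ref{th:main} asks for nothing more.

\paragraph{Comments on the proof.}
Given an early generation, $W_n$ is a sum of independent contributions of subtrees, and the difficulty is to prove a law of large numbers for this sum. For sums of small independent non-negative variables, a Lindeberg-type condition is known to be both sufficient and \emph{necessary} for the law of large numbers \cite[Chapter 5]{GK54}. Now $M_n$ is such a sum too, and it obeys the law of large numbers simply because it converges. So its summands satisfy the Lindeberg condition. Up to a constant factor and a small error, they dominate the summands of $R(a_n)W_n$, which inherit the condition. This is Lemma~\ref{lem:comparison}. It replaces the decomposition along the spine, the potential kernel estimate and the Tauberian lemma of \cite{BM19,BM20}.

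We have not found this argument in the literature, but the framework around it is borrowed. Conditioning on an early generation, killing at $0$ from that generation on, and using conditional Laplace transforms all come from \cite{BM19}. The additive martingale was already compared with the truncated derivative martingale in \cite{AS14}, by second moments. The proof that $M_n$ converges is the barrier argument of \cite{Kyp04,BK04}. Our criterion \eqref{eq:criterion} for positivity is an averaged form of the one in \cite[Theorem 2.1]{BK04}, and we verify it with the truncation used in \cite{Aid13}.

\subsection*{Illustration of the assumptions}

Any law of $S_1$ is obtained by letting the displacements form a Poisson process with intensity $e^y\,\PP(S_1\in dy)$. Two choices are instructive.
\begin{enumerate}
\item[(a)] $S_1$ is symmetric $\alpha$-stable. Then \eqref{eq:BM} fails, yet \eqref{eq:mainZ} holds with $0<Z_\infty<\infty$ almost surely. So dropping the moment condition adds non-degenerate cases.
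\item[(b)] $\alpha\in(1,2)$, $\E[S_1]=0$, $\PP(S_1>y)\sim y^{-\alpha}(\log y)^{-2}$ and $\PP(S_1<-y)\sim y^{-\alpha}(\log y)^{-3}$. Then all the assumptions of \cite{BM20} hold, including \eqref{eq:BM}, but $Z_n\to\infty$ almost surely and $a_n^{\gamma}W_n\to\infty$ in probability.
\end{enumerate}

\paragraph{Overview of the article.}
Replacing $a_n$ by $\lambda^{1/\alpha}a_n$, we take $\lambda=1$ from now on. Sections~\ref{sec:tools} and~\ref{sec:walk} collect preliminaries. Theorem~\ref{th:M} is proved in Section~\ref{sec:M}; only its convergence part is needed for Theorem~\ref{th:main}. Section~\ref{sec:main} proves \eqref{eq:mainR}, and with it \eqref{eq:mainZ} in the setting \eqref{eq:power} where the proof of \cite{BM20} operates. The last two sections are complements: Section~\ref{sec:general} proves \eqref{eq:mainZ} without \eqref{eq:power}, and Section~\ref{sec:examples} checks the examples. The letter $C$ denotes constants that may change from line to line.

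\section{The many-to-one formula and the Jensen gap}\label{sec:tools}

Under $\PP_x$, both the branching random walk and $(S_n)$ start from $x$. Let $u_0,\dots,u_n=u$ be the ancestral line of $u$. Induction on $n$ gives the usual \emph{many-to-one formula}: for measurable $F\ge0$,
\begin{equation}\label{eq:mto}
\E_x\Big[\sum_{|u|=n}e^{-X_u}F(X_{u_0},\dots,X_{u_n})\Big]=e^{-x}\,\E_x[F(S_0,\dots,S_n)].
\end{equation}

Given a $\sigma$-field $\GG$, define the \emph{Jensen gap} of an integrable variable $Y\ge0$ by
\[
J(Y)=\E[Y\mid\GG]+\log\E[e^{-Y}\mid\GG].
\]
It satisfies $0\le J(Y)\le\E[Y\mid\GG]$, and it is additive over countable sums of conditionally independent variables. Let $\psi(x)=e^{-x}-1+x$. This function is non-negative on $\mathbb R$. On $[0,\infty)$ it is increasing, $1$-Lipschitz and at most $x\wedge x^2$. With $q=-\log\E[e^{-Y}\mid\GG]$, we have $\E[\psi(Y)\mid\GG]=J(Y)+\psi(q)$ and $0\le q\le\E[Y\mid\GG]$. Hence
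\begin{equation}\label{eq:gap}
J(Y)\le\E[\psi(Y)\mid\GG]\le J(Y)+\E[Y\mid\GG]^2.
\end{equation}

\section{Renewal function and the killed random walk}\label{sec:walk}

Let $\tau=\inf\{n\ge0:S_n<0\}$, $p_n(x)=\PP_x(\tau>n)$ and $p_n=p_n(0)$. The sequence $(a_n)$ is regularly varying with index $1/\alpha$. We quote three classical facts about random walks.
\begin{enumerate}
\item[(R1)] $R$ is non-decreasing, subadditive and regularly varying with index $\gamma$. It satisfies $R(0)=1$ and $\E_x[R(S_1)]=R(x)$ for $x\ge0$. See \cite[Section 1.1 and Lemma 2.1]{CC08}.
\item[(R2)] $(p_n)$ is regularly varying with index $-\bar\rho$, and $p_n(x)/p_n\to R(x)$ for every $x$. Moreover $p_n(x)\le CR(x)p_n$ for all $x$ and $n$. See \cite[Lemma 2.1]{AGKV05}.
\item[(R3)] $p_nR(a_n)\to\kappa$. See \cite[(3.1), (3.5) and (3.12)]{CC08}.
\end{enumerate}
Since $R$ is non-decreasing and vanishes on $(-\infty,0)$, it is subadditive on all of $\mathbb R$. In particular $\E[M_k]=\E[R(S_k)]\le k$ for $k\ge1$. We also need the following standard consequence of (R2).

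\begin{lemma}\label{lem:low}
For every $\eps>0$ there is $\delta>0$ such that, for all large $n$ and all $x$,
\[
\PP_x(\tau>n,\ S_n\le\delta a_n)\le\eps R(x)p_n.
\]
\end{lemma}

\begin{proof}
By the Markov property at time $j=\lfloor n/2\rfloor$, the left-hand side is at most
\[
p_j(x)\,\sup_{z\in\mathbb R}\PP(z\le S_{n-j}\le z+\delta a_n).
\]
By (R2), $p_j(x)\le CR(x)p_n$. Stable laws have no atoms, so the distribution function of $S_{n-j}/a_n$ converges uniformly to a uniformly continuous function. The supremum is therefore below $\eps/C$ if $\delta$ is small and $n$ is large.
\end{proof}

\section{Proof of Theorem~\ref{th:M}}\label{sec:M}

\paragraph{Convergence.}
For $x\ge0$, let $\Omega_x=\{X_u\ge-x\text{ for all }u\}$. The maximal inequality for $(W_n)$ gives $\PP(\Omega_x)\ge1-e^{-x}$, and \eqref{eq:mto} gives $\E[W_n\ind_{\Omega_x}]\le p_n(x)\to0$. By Fatou's lemma, the almost sure limit of $W_n$ is zero:
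\begin{equation}\label{eq:min}
W_n\to0\quad\text{and}\quad\inf_{|u|=n}X_u\ge-\log W_n\to\infty\qquad\text{a.s.}
\end{equation}
By \eqref{eq:mto} and (R1),
\[
M_n^{(x)}=\sum_{|u|=n}R(X_u+x)e^{-X_u}\ind_{\forall v\le u,\ X_v\ge-x}
\]
is a non-negative martingale, so it has a finite limit. Since $R(y+x)\sim R(y)$ as $y\to\infty$, \eqref{eq:min} shows that $M_n$ has the same limit on $\Omega_x$. Letting $x\to\infty$ proves the first assertion.

\paragraph{Positivity.}
By duality \cite[XII.2]{Fel71}, $\sum_{n\ge0}\PP(S_n\in dy,\ \tau>n)=\hat R(dy)$. Like any renewal function, $\hat R$ is subadditive and grows at most linearly. Put $g(z)=z\wedge z^2$. We first show that $M_\infty>0$ almost surely on survival if
\begin{equation}\label{eq:criterion}
\int e^y\,\E_y[g(M_1)]\,\hat R(dy)<\infty.
\end{equation}
Write $M'_n=M_n^{(0)}$, let $t\in(0,1]$, and take Jensen gaps given $\FF_n$. The exponential is $1$-Lipschitz on $(-\infty,0]$, so
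\[
\E[e^{-tM'_{n+1}}\mid\FF_n]=e^{-tM'_n+J(tM'_{n+1})}\le e^{-tM'_n}+J(tM'_{n+1}).
\]
By additivity and \eqref{eq:gap}, $J(tM'_{n+1})$ is at most the sum of $\E_{X_v}[\psi(tM_1)]$ over the particles $v$ of generation $n$ whose ancestral line stays non-negative. Take expectations, use \eqref{eq:mto} and sum over $n$:
\[
\E[e^{-tM'_\infty}]\le e^{-t}+\int e^y\,\E_y[\psi(tM_1)]\,\hat R(dy).
\]
As $\psi(tz)/t\le z\wedge tz^2$, the integral is $o(t)$ when $t\to0$, by \eqref{eq:criterion} and dominated convergence. The right-hand side is thus below $1$ for small $t$, and $\PP(M_\infty>0)\ge\PP(M'_\infty>0)>0$.

For any particle $v$, \eqref{eq:min} and $R(y+X_v)\sim R(y)$ give $M_\infty\ge e^{-X_v}M_\infty(v)$, where $M_\infty(v)$ is the copy of $M_\infty$ built from the subtree of $v$. So on survival, $\PP(M_\infty>0\mid\FF_k)\ge\PP(M_\infty>0)$ for every $k$. By Lévy's zero-one law, $M_\infty>0$ almost surely on survival.

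It remains to deduce \eqref{eq:criterion} from \eqref{eq:LlogL}. Subadditivity of $R$ and $g(a+b)\le4g(a)+4g(b)$ give
\[
\E_y[g(M_1)]\le4\,\E[g(W_1R(y)e^{-y})]+4\,\E[g(M_1e^{-y})].
\]
Let $f=R$ or $f=1$, and let $w\ge0$. Using $g(z)\le z$ when $y\le2\log_+w$ and $g(z)\le z^2$ otherwise,
\[
\int e^yg(wf(y)e^{-y})\,\hat R(dy)\le w\,(f\hat R)(2\log_+w)+w\int f(y)^2e^{-y/2}\,\hat R(dy)\le Cw\,(f\hat R)(\log_+w).
\]
Applying this with $(f,w)=(R,W_1)$ and $(1,M_1)$ yields \eqref{eq:criterion}.\qed

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

This section proves \eqref{eq:mainR}. The key is the following lemma, whose proof comes at the end of the section.

\begin{lemma}\label{lem:comparison}
For each $n$, let $\GG_n$ be a $\sigma$-field and write $\mathsf E_n=\E[\,\cdot\mid\GG_n]$. Let $(A_{n,v})_v$ and $(B_{n,v})_v$ be countable families of non-negative variables with integrable sums $A_n$ and $B_n$, the pairs $(A_{n,v},B_{n,v})$ being independent given $\GG_n$. Suppose that
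\begin{enumerate}
\item[(i)] $B_n$ and $\mathsf E_n[B_n]$ converge in probability to the same finite random variable $B$;
\item[(ii)] $\sup_v\mathsf E_n[B_{n,v}]\to0$ in probability;
\item[(iii)] for every $\eps>0$ there is a constant $L>0$ such that, for all large $n$ and all $v$,
\[
\mathsf E_n[(A_{n,v}-LB_{n,v})^+]\le\eps\,\mathsf E_n[B_{n,v}].
\]
\end{enumerate}
Then $A_n-\mathsf E_n[A_n]\to0$ in probability.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:mainR}]
Let $k=k(n)\to\infty$ with $k=o(n)$, and put $m=n-k$ and $\GG_n=\FF_k$. For $|v|=k$, let $\mathcal D_v$ be the set of descendants $u$ of $v$ in generation $n$ such that $X_w\ge0$ for all $v\le w\le u$. Define
\[
A_{n,v}=\frac1{p_m}\sum_{u\in\mathcal D_v}e^{-X_u},\qquad
B_{n,v}=\sum_{u\in\mathcal D_v}R(X_u)e^{-X_u}.
\]
These pairs are independent given $\FF_k$. By \eqref{eq:min},
\begin{equation}\label{eq:nokill}
\PP(A_n=W_n/p_m\text{ and }B_n=M_n)\to1.
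\end{equation}
By \eqref{eq:mto} and (R1),
\[
\mathsf E_n[A_{n,v}]=\frac{p_m(X_v)}{p_m}e^{-X_v},\qquad
\mathsf E_n[B_{n,v}]=R(X_v)e^{-X_v}.
\]
In particular $\mathsf E_n[B_n]=M_k$, so (i) holds with $B=M_\infty$. Condition (ii) follows from \eqref{eq:min} and
\begin{equation}\label{eq:small}
R(X_v)e^{-X_v}\le Ce^{-X_v/2}\le C\sqrt{W_k}.
\end{equation}
For (iii), take $\delta$ from Lemma~\ref{lem:low} and $L=2/(\kappa\delta^\gamma)$. By (R1) and (R3), $LR(\delta a_m)\ge1/p_m$ for large $n$, and then
\[
(A_{n,v}-LB_{n,v})^+\le\frac1{p_m}\sum_{u\in\mathcal D_v}e^{-X_u}\ind_{X_u\le\delta a_m}.
\]
By \eqref{eq:mto} and Lemma~\ref{lem:low}, the conditional mean of the right-hand side is at most $\eps R(X_v)e^{-X_v}$.

Lemma~\ref{lem:comparison} now gives $A_n-\mathsf E_n[A_n]\to0$ in probability. Furthermore,
\begin{equation}\label{eq:Delta}
\big|\mathsf E_n[A_n]-M_k\big|\le\Delta_n:=\sum_{|v|=k}\Big|\frac{p_m(X_v)}{p_m}-R(X_v)\Big|e^{-X_v},
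\end{equation}
and $\E[\Delta_n]=\E\big[|p_m(S_k)/p_m-R(S_k)|\big]$. For fixed $k$ this tends to $0$ as $n\to\infty$, by (R2) and dominated convergence. It therefore still does if we let $k(n)$ grow slowly enough. With this choice, \eqref{eq:nokill} shows that $W_n/p_m\to M_\infty$ in probability. Finally, $p_m\sim p_n\sim\kappa/R(a_n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:comparison}]
Take Jensen gaps given $\GG_n$, and let $\eps$ and $L$ be as in (iii). By (i) and bounded convergence, $e^{-LB_n}-e^{-L\mathsf E_n[B_n]}$ tends to $0$ in mean, hence so does its conditional expectation. Thus $\mathsf E_n[e^{-LB_n}]\to e^{-LB}>0$ in probability, and so $J(LB_n)\to0$ in probability.

For $a,b\ge0$ we have $\psi(a)\le\psi(b)+(a-b)^+$. Using the additivity of $J$, both sides of \eqref{eq:gap}, and (iii), we get for large $n$
\begin{align*}
J(A_n)\le\sum_v\mathsf E_n[\psi(A_{n,v})]
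&\le\sum_v\mathsf E_n[\psi(LB_{n,v})]+\eps\,\mathsf E_n[B_n]\\
&\le J(LB_n)+\Big(L^2\sup_v\mathsf E_n[B_{n,v}]+\eps\Big)\mathsf E_n[B_n].
\end{align*}
The last expression tends to $\eps B$ in probability. Since $\eps$ is arbitrary, $J(A_n)\to0$ in probability, and therefore
\[
\mathsf E_n\big[\psi(A_n-\mathsf E_n[A_n])\big]=e^{J(A_n)}-1\to0\quad\text{in probability.}
\]
For $\eta>0$, $\psi$ is bounded away from $0$ outside $[-\eta,\eta]$. By Markov's inequality, $\PP(|A_n-\mathsf E_n[A_n]|>\eta\mid\GG_n)\to0$ in probability. Taking expectations ends the proof.
\end{proof}

\section{Proof of Equation (\ref{eq:mainZ}) for a general renewal function}\label{sec:general}

This section is needed only if \eqref{eq:power} fails. Assume that $Z_n\to Z_\infty<\infty$ almost surely. We apply Lemma~\ref{lem:comparison} to the same variables, multiplied by the slowly varying sequence $c_n=a_n^\gamma/R(a_n)$. Fix $r\in(\gamma,\alpha)$ and set
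\[
\phi_n(y)=a_n^\gamma\big(1+(y^+/a_n)^r\big),\qquad
T_n=\sum_{|u|=n}\phi_n(X_u)e^{-X_u}.
\]
We use two lemmas, proved below. The second is due to Doney \cite[Corollary 2]{Don12} for non-lattice walks and for aperiodic walks on the integers.

\begin{lemma}\label{lem:tight}
If $\sup_nZ_n<\infty$ almost surely, then the sequence $(T_n)$ is tight.
\end{lemma}

\begin{lemma}\label{lem:uniform}
For every sequence $0\le x_n=o(a_n)$, we have $p_n(x_n)\sim R(x_n)p_n$.
\end{lemma}

\begin{proof}[Proof of \eqref{eq:mainZ}]
By (R1), $R(a_nz)/R(a_n)\to z^\gamma$ uniformly on compact subsets of $[0,\infty)$. By Potter's bound \cite[Theorem 1.5.6]{BGT87}, this ratio is at most $2z^{(\gamma+r)/2}$ for $z\ge1$ and large $n$. Hence there is a sequence $\eta_n\to0$ with
\begin{equation}\label{eq:potter}
|c_nR(y)-(y^+)^\gamma|\le\eta_n\phi_n(y)\qquad\text{for all }y\in\mathbb R.
\end{equation}
So $|c_nM_n-Z_n|\le\eta_nT_n$, and $c_nM_n\to Z_\infty$ in probability by Lemma~\ref{lem:tight}.

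Since $(c_n)$ is slowly varying, we can choose $k=k(n)\to\infty$ with $k=o(n)$ and $c_k\sim c_n$. Consider the pairs $(c_nA_{n,v},c_nB_{n,v})$, in the notation of Section~\ref{sec:main}. Condition (i) holds with $B=Z_\infty$. Condition (ii) follows from \eqref{eq:small}, because $c_n\sqrt{W_k}\le c_na_k^{-\gamma/2}\sqrt{T_k}\to0$ in probability. Condition (iii) is not affected by the factor $c_n$. Also $c_n/p_m\sim a_n^\gamma/\kappa$. By Lemma~\ref{lem:comparison}, \eqref{eq:nokill} and \eqref{eq:Delta}, it only remains to show that $c_n\Delta_n\to0$ in probability.

Let $y_n=\sqrt{a_ka_n}$, so that $a_k=o(y_n)$ and $y_n=o(a_m)$. By Lemma~\ref{lem:uniform}, the particles with $X_v\le y_n$ contribute $o(1)\,c_nM_k$ to $c_n\Delta_n$. For $y>y_n$, \eqref{eq:potter} gives $c_kR(y)\le\big((a_k/y_n)^{r-\gamma}+\eta_k\big)\phi_k(y)$. By (R2), the other particles therefore contribute $o(1)\,T_k$. Both terms tend to $0$ in probability.
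\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Choose an integer $N$ with $N^{(r-\gamma)/\alpha}>4$ and let $j=\lfloor n/N\rfloor$, so that $a_n/a_j\to N^{1/\alpha}$. We claim that for all large $n$ and all $y\ge0$,
\begin{equation}\label{eq:drift}
\E_y[\phi_n(S_{n-j})\ind_{\tau>n-j}]\le\tfrac12\phi_j(y)+Cy^\gamma.
\end{equation}
Since $r<2$,
\[
\phi_n(S_{n-j})\le2a_n^{\gamma-r}y^r+a_n^\gamma V_n,\qquad\text{where }V_n=1+2|S_{n-j}-y|^r/a_n^r.
\]
The first term is at most $\frac12a_j^{\gamma-r}y^r$ for large $n$. The law of $V_n$ under $\PP_y$ does not depend on $y$. These laws are uniformly integrable, because $\sup_n\E[|S_n/a_n|^s]<\infty$ for every $s\in(0,\alpha)$ \cite[Lemma 5.2.2]{IL71}. For $y\le\delta a_n$ and large $n$, (R1)--(R3) give $p_{n-j}(y)\le C\delta^\gamma$, with $C$ independent of $\delta$. So we can fix $\delta>0$ such that $a_n^\gamma\E_y[V_n\ind_{\tau>n-j}]\le\frac12a_j^\gamma$ for these $y$ and large $n$. For $y>\delta a_n$, we have $a_n^\gamma\E_y[V_n]\le Cy^\gamma$. This proves \eqref{eq:drift}.

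For $x,K>0$, let $G_n=\{Z_i+x^\gamma W_i\le K\text{ for all }i\le n\}$ and
\[
t_n=\E\Big[\ind_{G_n}\sum_{|u|=n}\phi_n(X_u+x)e^{-X_u}\ind_{\forall v\le u,\ X_v\ge-x}\Big]\le\E[\phi_n(S_n+x)]<\infty.
\]
Bound $\ind_{G_n}$ by $\ind_{G_j}$ and condition on $\FF_j$. By \eqref{eq:mto}, \eqref{eq:drift} and $(y^++x)^\gamma\le(y^+)^\gamma+x^\gamma$, we get $t_n\le\frac12t_j+CK$ for large $n$. By induction, $(t_n)$ is bounded. The event $G=\Omega_x\cap\bigcap_nG_n$ satisfies $\E[T_n\ind_G]\le t_n$, and its probability is arbitrarily close to $1$ if $x$ and then $K$ are large. Tightness follows from Markov's inequality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uniform}]
Let $\mu_n$ be the law of $S_n/a_n$ under the probability with density $R(S_n)\ind_{\tau>n}/R(x_n)$ with respect to $\PP_{x_n}$. By the invariance principle \cite[Theorem 1.1]{CC08}, $\mu_n$ converges weakly to a law $\mu$ that does not depend on the sequence $x_n=o(a_n)$. We have
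\[
\frac{p_n(x_n)}{R(x_n)p_n}=\int f_n\,d\mu_n,\qquad f_n(z)=\frac1{p_nR(a_nz)}.
\]
Let $\eps$ and $\delta$ be as in Lemma~\ref{lem:low}. For large $n$, replacing $f_n(z)$ by $f_n(z\vee\delta)$ lowers the integral by at most $\eps$. By (R1), (R3) and monotonicity, $f_n(z\vee\delta)\to\kappa^{-1}(z\vee\delta)^{-\gamma}$ uniformly in $z\ge0$. So all limit points of the ratio lie in an interval of length $\eps$ that does not depend on $(x_n)$. Taking $x_n=0$ shows that this interval contains $1$. Let $\eps\to0$.
\end{proof}

\section{Verification of the examples}\label{sec:examples}

For Poisson displacements, the second moment formula and \eqref{eq:mto} give $e^y\E_y[M_1^2]=f(y)+\E_y[f(S_1)]$ for $y\ge0$, where $f(y)=R(y)^2e^{-y}$. Since $\hat R(dy)$ is the occupation measure of the killed walk, the integral in \eqref{eq:criterion} is at most $2\int f\,d\hat R<\infty$. In both examples $\E[e^{S_1}]=\infty$, so every particle has infinitely many children. Hence $M_\infty>0$ almost surely.

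In (a), $a_n=n^{1/\alpha}$, and $p_n\sim(\pi n)^{-1/2}$ by Sparre Andersen's theorem \cite[XII.7]{Fel71}. So (R3) gives \eqref{eq:power}, and $0<Z_\infty<\infty$. On the other hand, $\E[W_1(\log_+W_1)^\alpha]\ge\E[(S_1^-)^\alpha]=\infty$.

In (b), the stable limit has no negative jumps, so $\gamma=1$. The variable $Z_1$ has finite mean $\E[S_1^+]$ and finite variance $\E[(S_1^+)^2e^{-S_1}]$. By Mecke's formula, with $S_1$ independent of $W_1$,
\[
\E[W_1(\log_+W_1)^\alpha]=\E\big[(\log_+(W_1+e^{-S_1}))^\alpha\big],
\]
which is finite because $\E[(S_1^-)^\alpha]<\infty$. Thus \eqref{eq:BM} holds. Let $H=-S_\tau$ and let $\hat H$ be the first weakly ascending ladder height. By duality and $R(y)\le C(1+y)\ind_{y\ge0}$,
\[
\PP(\hat H>z)=\int\PP(S_1>y+z)\,R(dy)\le\E[R(S_1-z)]=O\big(z^{1-\alpha}(\log z)^{-2}\big).
\]
Wald's identity then gives $\hat R(z)\ge z/\E[\hat H\wedge z]\ge C^{-1}z^{\alpha-1}(\log z)^2$ for large $z$. Since $\PP(H>z)=\int\PP(S_1<-y-z)\,\hat R(dy)$, we obtain
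\[
\E[H]=\int_0^\infty\hat R(z)\,\PP(S_1<-z)\,dz=\infty.
\]
By the elementary renewal theorem, $R(y)=o(y)$. As $M_\infty>0$, \eqref{eq:min} gives $Z_n\to\infty$ almost surely, and \eqref{eq:mainR} gives $a_nW_n\to\infty$ in probability.

\end{document}
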